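# Josephson Junction Ladders: Commensurate Locking at Every Anisotropy and Inductance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Josephson junction ladder in a magnetic field, with arbitrary anisotropy of the couplings and arbitrary self-inductance of the plaquettes, zero included. We prove that the ground state vortex density is a continuous function of the field with a step of positive width at every rational value, with no exceptional parameters. Aubry–Mather theory provides such a step only if the commensurate state cannot slide, so the main task is to exclude sliding. Without screening, we show that the product of the local fields vanishes along any complex curve of periodic equilibria, except in the unfrustrated isotropic ladder, whereas stability makes this product positive. With screening, we show that every finite Josephson network with an invertible inductance matrix has finitely many equilibria.

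## I. Introduction

In a Josephson junction (JJ) array, a magnetic field asks for a vortex spacing which the lattice cannot in general accommodate. The ladder is the simplest array in which this competition produces an infinite family of commensurate phases. Here we ask whether all of these phases are actually stable, for all values of the couplings.

Kardar [1] and Granato [2] related the ladder to commensurate–incommensurate transitions. Mazo, Falo and Floría [3] reduced its ground state problem to a chiral XY chain with two-fold anisotropy. Using arguments of Griffiths, Chou and Sasaki [4], they observed that only the convex part of the interaction matters. They concluded from Aubry's theory that the vortex density is a devil's staircase with a step at each rational, and that commensurate states are always pinned. Denniston and Tang [5] also found the staircase, and Mazo and Ciria [6] computed it in the presence of screening. Giles and Kusmartsev [7] obtained it analytically after linearizing the current–phase relation.

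Convexity alone does not imply these conclusions. Mather [8] showed that the step at $p/q$ is absent exactly when the periodic ground states form a continuous family, which can slide at no cost. This does happen in convex chains: for the Suris potentials, all steps in a whole interval of densities are missing [9]. Sliding is not ruled out in Ref. [3]. There is also a second difficulty. Aubry's staircase is a function of a chemical potential, while the field enters the ladder through a nonlinear interaction.

The general theorems known to us do not settle the matter. Mather's proof that all steps are present applies to generic systems. Fierobe and Sorrentino [10], extending work of Arnaud, Massetti and Sorrentino [11], proved that in an analytic one-parameter family a given rational slides either always or on a discrete set of parameters. Over all rationals, this allows a countable and possibly dense set of exceptions, which is not located. Shi and Xue [12] proved that the staircase is complete under uniform hyperbolicity. That hypothesis excludes the sliding incommensurate states expected in the ladder at weak rung coupling. Continuous families of stable equilibria are also known to occur in other XY networks [13].

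We prove that the ladder has no exceptions at all. Section II derives the phase diagram from a finiteness theorem for metastable states. Section III, which is independent of Section II, proves that theorem. The rest of this Introduction defines the model and states both results.

Let $\gamma_j$, $\gamma'_j$ and $\phi_j$, all in $(-\pi,\pi]$, be the gauge invariant phase differences on the $j$th upper link, lower link and rung. The couplings are $J_x$ on the legs and $J_y$ on the rungs, and $h=J_y/2J_x$. In units of $2J_x$,

$$
H=\sum_j\Big[-\tfrac12(\cos\gamma_j+\cos\gamma'_j)-h\cos\phi_j+\frac{b_j^2}{2\ell}\Big], \tag{1}
$$

subject to fluxoid quantization,

$$
\gamma_j-\gamma'_j+\phi_j-\phi_{j+1}+2\pi f+2b_j=2\pi n_j,\qquad n_j\in\mathbb Z. \tag{2}
$$

Here $f$ and $b_j/\pi$ are the applied and induced fluxes through plaquette $j$, in flux quanta, and $\ell\ge0$ is a dimensionless self-inductance. For $\ell=0$ we set $b_j=0$ and drop the last term of (1), which gives the model of Ref. [3]. The ends of the ladder are free, so no net current is imposed along it. The vortex density $\omega$ is the mean value of $n_j$.

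A *ground state* is a configuration whose energy cannot be lowered by changing finitely many variables compatibly with (2). A *metastable state of period* $N$ is a local minimum of the energy per period among configurations of period $N$. A state is *pinned* if any sufficiently small current, fed into each upper island and drawn from each lower one, is carried by a nearby static state.

**Theorem 1.** *Let $h>0$ and $\ell\ge0$.*

*(i) For each $f$, all ground states have the same vortex density $\omega(f)$. This function is continuous, with $\omega(0)=0$ and $\omega(f+1)=\omega(f)+1$.*

*(ii) If $\omega(f)$ is rational, there is at least one periodic ground state. There are only finitely many, and each is pinned.*

*(iii) If $\omega(f_1)<p/q<\omega(f_2)$, then $\omega=p/q$ on an open interval between $f_1$ and $f_2$.*

In particular, every rational density has a step of positive width, and $\omega$ is locally constant on a dense open set of fields.

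**Theorem 2.** *Let $h>0$, $\ell\ge0$ and $N\ge2$, excluding only the case $\ell=0$, $h=1/2$, $f\in\mathbb Z$. Then there are finitely many metastable states of period $N$. Each is a strict local minimum and is pinned.*

## II. Ground State and Phase Diagram

We first carry out the reduction to a convex chain of Refs. [3,4], including the inductance and making it uniform in $f$.

Put $x_j=\phi_j/2$, defined modulo $\pi$. Modulo $2\pi$ we can always write $\gamma_j=\sigma_j+\alpha_j$ and $\gamma'_j=\sigma_j-\alpha_j$, with $|\alpha_j|\le\pi/2$. Then (1) and (2) become

$$
H=\sum_j\Big[-\cos\sigma_j\cos\alpha_j-h\cos2x_j+\frac{b_j^2}{2\ell}\Big],\qquad \alpha_j+b_j\equiv v_j \pmod \pi, \tag{3}
$$

where $v_j=x_{j+1}-x_j-\pi f$. For fixed $x$ the plaquettes can be minimized separately, and $\sigma_j=0$ is optimal. For $\ell>0$, the function

$$
U(v)=\min_{|\alpha|\le\pi/2}\Big[-\cos\alpha+\frac{(v-\alpha)^2}{2\ell}\Big]
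$$

is even and strictly convex, so the best representative of $v_j$ lies in $[-\pi/2,\pi/2]$. For $\ell=0$ put $U(v)=-\cos v$. In both cases, for $|v|\le\pi/2$,

$$
\alpha+\ell\sin\alpha=v,\qquad U'(v)=\sin\alpha,\qquad U''(v)=\frac{\cos\alpha}{1+\ell\cos\alpha}. \tag{4}
$$

Let $W$ be the $\pi$-periodic function equal to $U$ on this interval. The ground states of the ladder correspond to those of

$$
H_W=\sum_j\big[W(v_j)-h\cos2x_j\big]. \tag{5}
$$

They exist, as limits of minimizers of finite ladders.

At $v=\pi/2$ the slope of $W$ jumps downward. No bond of a ground state can sit at this corner, since the energy as a function of the single variable $x_j$ would then have a downward corner at a minimum. Now the set of pairs ($f$ modulo 1, ground state) is compact and invariant under translations. Hence there is a number $v_*\in(0,\pi/2)$, independent of $f$, such that every ground state has a lift $x_j\in\mathbb R$ with $|v_j|\le v_*$ for all $j$.

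For this lift the plaquette variables are uniquely determined, with $\gamma_j=-\gamma'_j=\alpha_j$ and $\alpha_j+b_j=v_j$. Equation (2) gives

$$
2\pi n_j=2(x_{j+1}-x_j)-(\phi_{j+1}-\phi_j).
$$

The vortex density is therefore the rotation number $\lim x_j/(\pi j)$.

Let $\tilde U$ equal $U$ on $[-v_*,v_*]$, continued on each side by its second order Taylor polynomial. By (4), $U''$ decreases strictly with $|v|$ on $[-\pi/2,\pi/2]$. Consequently $\tilde U$ is $C^2$ and

$$
0<U''(v_*)\le\tilde U''\le1,\qquad \tilde U\ge W,\qquad \tilde U(v)=W(v)\iff|v|\le v_*. \tag{6}
$$

Consider the convex chain

$$
\tilde H=\sum_j\big[\tilde U(v_j)-h\cos 2x_j\big],\qquad x_j\in\mathbb R.
$$

A sequence is *minimal* if no finite change lowers $\tilde H$. It has *type* $(P,Q)$ if $x_{j+Q}=x_j+\pi P$. We use three standard results of Aubry–Mather theory [8,14].

(A) Every minimal sequence has a rotation number $\rho$, and every real $\rho$ occurs. Its energy per site, $\beta_f(\rho)$, depends only on $\rho$ and is a strictly convex function of $\rho$.

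(B) For coprime $P,Q$, the least energy per period among sequences of type $(P,Q)$ is $Q\beta_f(P/Q)$. The sequences attaining it, called $(P,Q)$-minimizers, are exactly the periodic minimal sequences with $\rho=P/Q$. For each of them, and for integers $p,q$ with $qP\neq pQ$, the difference $x_{j+q}-x_j-\pi p$ has the sign of $qP-pQ$ for all $j$.

(C) For coprime $p,q$, the function $\beta_f$ is differentiable at $p/q$ if and only if every real number is the value $x_0$ of some $(p,q)$-minimizer.

The proof of Theorem 1 has four steps.

**a) The vortex density.** By (6), a lifted ground state is a minimal sequence. It therefore has a density $\omega$, and its energy per site is $\beta_f(\omega)$.

Since $W$ is bounded, any other sequence can be substituted for it on a long segment, at a bounded cost at the two ends. Hence no sequence has $H_W$-energy per site below $\beta_f(\omega)$. Applying this to minimal sequences, and using $W\le\tilde U$, gives $\beta_f(\omega)\le\beta_f(\rho)$ for all $\rho$. Thus $\omega(f)$ is the unique minimum point of $\beta_f$.

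By (B), $\beta_f(P/Q)$ is continuous in $f$. Convex functions which converge on a dense set converge locally uniformly, so the minimum point is continuous in $f$ as well. The relations $\omega(0)=0$ and $\omega(f+1)=\omega(f)+1$ follow directly from (1) and (2). This proves (i).

**b) Periodic ground states.** Suppose $\omega(f)=p/q$ in lowest terms. The $\tilde H$-energy per site of a $(p,q)$-minimizer equals the least possible $H_W$-energy per site. By (6), all its bonds satisfy $|v_j|\le v_*$. It is a ground state, because a finite change which lowered $H_W$ could be repeated periodically to lower the energy per site. Conversely, a periodic ground state lifts to a $(p,q)$-minimizer, by (B).

The periodic ground states are thus the $(p,q)$-minimizers modulo $\pi$. They minimize the energy among configurations of period $2q$, so Theorem 2 gives (ii). In the case excluded from that theorem $f$ is an integer. The configuration with all phases zero then minimizes every term of (1), and is a strict minimum and the only periodic ground state. So (ii) holds there too.

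Let $c_-(f)\le c_+(f)$ be the one-sided derivatives of $\beta_f$ at $p/q$. From a), (ii) and (C),

$$
\omega(f)=p/q\iff c_-(f)\le0\le c_+(f),\qquad\text{and in that case}\quad c_-(f)<c_+(f). \tag{7}
$$

**c) Continuity of $c_\pm$ in the field.** Choose integers $p'$ and $q'\ge1$ with $qp'-pq'=1$. Put $P_k=p'+kp$, $Q_k=q'+kq$ and

$$
e_k=Q_k\big[\beta_f(P_k/Q_k)-\beta_f(p/q)\big].
$$

This is the excess energy of a ring of the convex chain containing one discommensuration. Since $P_k/Q_k-p/q=1/(qQ_k)$, the quantity $qe_k$ is a difference quotient of $\beta_f$, and it decreases to $c_+$. We show that the convergence is uniform in $f$.

Let $x$ be a $(P_k,Q_k)$-minimizer, with $k\ge1$. The numbers $w_j=x_{j+q}-x_j-\pi p$ are positive by (B), and their sum over a period is $\pi$. So there is a $j$ with $w_{j-1}+w_j\le2\pi/Q_k$.

Cut the ring just before the sites $j$ and $j+q$, and close the two pieces into rings of types $(p,q)$ and $(P_{k-1},Q_{k-1})$. Writing $v=v_{j-1}$, two bonds with arguments $v$ and $v+w_j-w_{j-1}$ are replaced by bonds with arguments $v-w_{j-1}$ and $v+w_j$. The energy increases by

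$$
\int_0^{w_{j-1}}\!\!\int_0^{w_j}\tilde U''(v-s+t)\,dt\,ds\le w_{j-1}w_j\le\frac{\pi^2}{Q_k^2}.
$$

By (B), this gives $e_{k-1}\le e_k+\pi^2/Q_k^2$. Summing these inequalities,

$$
0\le qe_k-c_+\le\frac{\pi^2}{Q_k}. \tag{8}
$$

Each $e_k$ is continuous in $f$, and therefore so is $c_+$. The same argument with $qp'-pq'=-1$, for which all $w_j$ are negative, applies to $c_-$.

**d) The step.** Let $\omega(f_1)<p/q<\omega(f_2)$. Both $c_\pm$ are positive at $f_1$ and negative at $f_2$, so $c_++c_-$ vanishes at some $f_0$ between them. By (7), $c_-(f_0)<0<c_+(f_0)$. By c), these strict inequalities persist on an open interval around $f_0$, and $\omega=p/q$ there. This proves (iii). ∎

## III. Metastability and Pinning

It is enough to prove the finiteness assertion of Theorem 2. A local minimum which is not strict has other local minima arbitrarily close to it, so finiteness implies strictness. A strict local minimum, in turn, survives the addition of a small bias term $-I\sum_j\phi_j$, and hence is pinned. We write $\kappa=2h$.

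### The ladder without screening

Let $\ell=0$. Take a metastable state of period $N\ge2$, lifted so that $\alpha_j=v_j\in[-\pi/2,\pi/2]$. The $x_j$ and $\sigma_j$ are free local coordinates in (3).

If $\cos\alpha_j=0$, the energy does not depend on $\sigma_j$, so all nearby values of $\sigma_j$ also give local minima. This is impossible, because $\partial H/\partial x_j$ contains the nonconstant term $-\cos\sigma_j\sin\alpha_j$. Therefore $\cos\alpha_j>0$ and $\sigma_j=0$ for all $j$. Stationarity in $x_j$ reads

$$
\sin\alpha_j-\sin\alpha_{j-1}=\kappa\sin2x_j. \tag{9}
$$

Define the local field acting on the upper island $j$ by

$$
\Lambda_j=\cos\alpha_j+\cos\alpha_{j-1}+\kappa\cos2x_j.
$$

Stability requires $\partial^2H/\partial x_j^2=2\Lambda_j-\cos\alpha_j-\cos\alpha_{j-1}\ge0$. Hence $\Lambda_j>0$ for all $j$.

Put $z_j=e^{ix_j}$ and $\lambda=e^{i\pi f}$, so that $e^{i\alpha_j}=z_{j+1}/(\lambda z_j)$. The sequence $z$ has period $2N$ and determines the state. The local field has two expressions, whose equality is equivalent to (9):

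$$
\Lambda_j=\frac1{z_j}\Big(\frac{z_{j+1}}{\lambda}+\lambda z_{j-1}+\frac{\kappa}{z_j}\Big)
=z_j\Big(\frac{\lambda}{z_{j+1}}+\frac1{\lambda z_{j-1}}+\kappa z_j\Big). \tag{10}
$$

For $\kappa>0$ and real $f$, we have $\kappa^2=\lambda^{\pm2}$ only in the case excluded from Theorem 2. That theorem therefore follows, for $\ell=0$, from the next statement.

**Proposition 3.** *Let $\kappa,\lambda$ be nonzero complex numbers with $\kappa^2\ne\lambda^2$ and $\kappa^2\neq\lambda^{-2}$. For each $M$, only finitely many sequences of nonzero complex numbers of period $M$ satisfy (10) with all $\Lambda_j\ne0$.*

The condition on the local fields is necessary. For $\kappa=2\cos\pi f$, the period two sequences with $x_{j+1}=\pi-x_j$ solve (9) for every $x_0$. Along this family all the $\Lambda_j$ vanish.

The proof studies solutions at infinity, as in Bernshtein's theorem and its applications to Kuramoto networks [15]. In those applications one excludes solutions at infinity for generic couplings. Here they may exist, and we instead compare zeros with poles, in a way reminiscent of Halburd's method for discrete equations [16].

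*Proof.* Suppose there are infinitely many such sequences. The algebraic set defined by (10) then contains an irreducible curve on which

$$
\Pi=\Lambda_1\Lambda_2\cdots\Lambda_M
$$

is not identically zero. The $z_j$ and $\Lambda_j$ are nonzero meromorphic functions on the compact Riemann surface of this curve.

Fix a point of the surface. Let $y_j$ and $d_j$ be the orders of the poles of $z_j$ and $\Lambda_j$ there, counting a zero as a pole of negative order. If all $y_j=0$, then $\Pi$ is regular at the point. We shall show that otherwise

$$
\sum_{j=1}^M d_j<0. \tag{11}
$$

This suffices. Some $z_j$ is nonconstant and so has a pole. Thus $\Pi$ is holomorphic on a compact surface and has a zero, which forces $\Pi\equiv0$, a contradiction.

**a) Three rules.** Call $r_j=|y_j|$ the *amplitude* of site $j$, and $s_j=|y_{j+1}-y_j|$ the *height* of the bond $(j,j+1)$. The symmetry $(z,\lambda)\to(1/z,1/\lambda)$ of (10) reverses all the $y_j$, so each rule need only be checked for one sign.

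(R1) *The largest of $s_{j-1}$, $s_j$ and $2r_j$ is attained at least twice.*

Indeed, the three terms of (9) have poles of these orders when the orders are positive, and are regular otherwise. The highest pole must cancel.

(R2) *If $y_{j+1}=-y_j\ne0$, then $s_{j-1}\ge2r_j$ or $s_{j+1}\ge2r_j$.*

Suppose both heights are smaller, and take $y_j>0$. At site $j$, the leading terms of (9) give $-\lambda z_j/z_{j+1}\sim\kappa z_j^2$, so $z_jz_{j+1}\to-\lambda/\kappa$. At site $j+1$ they give $\lambda z_j/z_{j+1}\sim-\kappa z_{j+1}^{-2}$, so $z_jz_{j+1}\to-\kappa/\lambda$. Hence $\kappa^2=\lambda^2$, which is excluded.

(R3) *If $y_j\ge0$, then $d_j\le\max(y_{j-1},y_{j+1},-y_j)-y_j$. If $y_j\le0$, the same bound holds with all the $y$'s reversed.*

This is read off from the two expressions in (10).

**b) Four kinds of site.** We classify the sites of the infinite periodic sequence as follows.

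- A *null site* has $y_j=0$. By (R1), $r_{j-1}=r_{j+1}$, and (R3) gives $d_j\le r_{j+1}$.
- A *lone site* has $y_j\neq0$ and no neighbour of the same strict sign. By (R3), $d_j\le-r_j$. If both its bonds have height at least $2r_j$, then $d_j\le-2r_j$.

Any other site has a neighbour of the same sign. Let $m$ be such a neighbour of largest amplitude, taking the left one in case of a tie. Then (R3) gives $d_j\le r_m-r_j$.

- The site is *rising* if $r_m>r_j$.
- The site is a *peak* if $r_m\le r_j$.

At a peak the bond to $m$ has height less than $r_j$, so by (R1) the other bond has height exactly $2r_j$. The neighbour $j^*$ on that side has $y_{j^*}=3y_j$ or $y_{j^*}=-y_j$. The first value contradicts the choice of $m$, so $y_{j^*}=-y_j$. By (R2), $j^*$ is not itself a peak.

**c) Redistribution.** Each null site makes a payment to its right neighbour, each rising site pays its neighbour $m$, and each peak pays its neighbour $j^*$. Lone sites pay nothing. Every payment equals the amplitude of the site which receives it. Define

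$$
B_j=d_j+(\text{amount received by }j)-(\text{amount paid by }j).
$$

The rule is periodic, so $\sum B_j=\sum d_j$ over a period. We bound $B_j$ for each kind of site.

*Null site.* It receives zero and pays $r_{j+1}$. Hence $B_j\le0$.

*Rising site.* It is not paid by $m$, because $m$ can only pay a site of still larger amplitude or of opposite sign. It therefore receives at most $r_j$, and

$$
B_j\le(r_m-r_j)+r_j-r_m=0.
$$

*Peak.* It is not paid by $j^*$, which has the opposite sign and is not a peak. It can be paid by $m$ only if $r_m<r_j$, and it pays $r_j$. Thus $B_j\le r_m-r_j<0$ if $r_m<r_j$, and $B_j\le-r_j<0$ if $r_m=r_j$.

*Lone site.* If it is paid by a peak, (R2) shows that both its bonds have height at least $2r_j$. Then $d_j\le-2r_j$, while it receives at most $2r_j$. Otherwise it can only be paid by a null site on its left, so it receives at most $r_j$, while $d_j\le-r_j$. In both cases $B_j\le0$.

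This proves (11) if there is a peak. If there is none, let $R>0$ be the largest amplitude. By (R1), some bond joins the values $R$ and $-R$. By (R2), one of its ends has both bonds of height $2R$. That site is lone, and neither of its neighbours is a null site or a peak. It receives nothing, so $B_j\le-2R$, and (11) holds again. ∎

### Networks with screening

With inductance the equations are no longer algebraic, and this yields a stronger conclusion. It covers unstable equilibria, any geometry, and mutual inductances.

Consider finitely many junctions $e$, with phases $\gamma_e$ modulo $2\pi$ and nonzero real critical currents $J_e$. Let $I_p$ be the mesh currents, $f_p$ the applied fluxes, and $L$ the real inductance matrix. Let $C$ be the mesh–junction incidence matrix, an integer matrix with linearly independent rows. The equilibrium equations are

$$
J_e\sin\gamma_e=\sum_pC_{pe}I_p,\qquad
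\sum_eC_{pe}\gamma_e+2\pi f_p+(LI)_p\in2\pi\mathbb Z. \tag{12}
$$

**Proposition 4.** *If $L$ is invertible, (12) has finitely many real solutions.*

We use a theorem of Ax [17]. If $g_1,\dots,g_r\in t\,\mathbb C[[t]]$, with $r\ge1$, are linearly independent over $\mathbb Q$, then the field $\mathbb C(g_1,\dots,g_r,e^{g_1},\dots,e^{g_r})$ has transcendence degree at least $r+1$ over $\mathbb C$.

*Proof.* The currents are continuous functions of the phases, so the real solution set is compact. If it is infinite, it has an accumulation point. Near that point (12) defines a complex analytic set of positive dimension. This set contains a nonconstant holomorphic curve $(\gamma(t),I(t))$. Put

$$
g_p(t)=i\,(LI(t))_p-i\,(LI(0))_p.
$$

If all the $g_p$ vanished, $I$ would be constant, and then so would $\gamma$. Hence a maximal $\mathbb Q$-independent subfamily $g_1,\dots,g_r$ has $r\ge1$.

The field $K=\mathbb C(g_1,\dots,g_r)$ has transcendence degree at most $r$. It contains all the $g_p$, and therefore all the $I_p$, since $L$ is invertible. By the first equation in (12), each $e^{i\gamma_e}$ satisfies a quadratic equation over $K$. By the second, $e^{g_p}$ is a constant multiple of $\prod_e e^{-iC_{pe}\gamma_e}$. So every $e^{g_p}$ is algebraic over $K$, contradicting Ax's theorem. ∎

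For the ladder with $\ell>0$, stationarity of (3) with respect to $\sigma_j$, $b_j$ and $x_j$ gives

$$
I_j:=\sin\gamma_j=-\sin\gamma'_j,\qquad b_j=\ell I_j,\qquad \kappa\sin\phi_j=I_j-I_{j-1}.
$$

For period $N$, these equations and (2) have the form (12), with $L$ equal to $2\ell$ times the identity. The rows of $C$ are independent because each upper link belongs to just one plaquette. This completes the proof of Theorem 2, and with it that of Theorem 1.

## IV. Summary and Concluding Remarks

For every anisotropy and every self-inductance, the vortex density of the JJ ladder is continuous in the field and locks at every rational value. The commensurate ground states are finite in number and pinned. At zero inductance this proves the phase diagram described in Ref. [3], including the non-degeneracy on which it depends. No genericity, hyperbolicity or small parameter is needed.

The absence of sliding extends beyond ground states. Periodic metastable states of the frustrated ladder are isolated and pinned, although the unscreened ladder can have continuous families of other equilibria. An invertible inductance matrix, however small, removes such families from any finite network.

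Some questions remain open. We have not shown that $\omega(f)$ is monotone for all $h$. This does not follow from the convexity of $\beta_f$, because the field is not a chemical potential, so our argument allows a density to have more than one step. The proof gives no lower bound on the step widths and does not decide when the steps have full measure. Finally, with mutual inductances Proposition 4 still excludes sliding, but the reduction of Section II to a nearest neighbour chain is no longer available.
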